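\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Hb}{\bar H}
\newcommand{\HG}{H_{\rm GR}}

\title{Optimal Baryogenesis in $\bm{f(Q)}$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Optimal Baryogenesis in $f(Q)$ gravity}
\institute{}

\abstract{The excess of matter over antimatter remains unexplained. One candidate mechanism couples the non-metricity scalar $Q$ to the baryon current, and it has so far been tested one Lagrangian at a time. This letter treats all $f(Q)$ models together, using the Boltzmann equation. Let the Hubble rate be at most $\lambda$ times that of general relativity (GR) at the same temperature. For a charge violated by operators of dimension at most seven, in equilibrium at reheating, we prove that the linear theory $f=Q/\lambda^2$ gives the largest baryon-to-entropy ratio. In particular, no model that expands more slowly than GR produces more baryons than GR. This fails from dimension eight onwards, and we determine the exact optimum for every power-law reaction rate that freezes out. For networks of reactions we derive a bound independent of the coupling strengths. With the Weinberg operator and a cut-off above the reheating temperature $T_R$, it requires $\lambda T_R\geq7.8\times10^{14}$~GeV. Earlier fits of the Power Law and DGP-like models do not survive, and we give an explicit model that approaches the optimum and respects nucleosynthesis.}

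\begin{document}
\maketitle

\section{Introduction}

Big Bang Nucleosynthesis (BBN) and the Cosmic Microwave Background agree that the Universe carries a net baryon number, with a baryon-to-entropy ratio $n_B/s\simeq8.7\times10^{-11}$ \cite{Planck}. This excess was in place before the light elements formed, and theories of baryogenesis try to produce it from a symmetric initial state.

Sakharov identified three ingredients for doing so: baryon number violation, C and CP violation, and a departure from equilibrium \cite{Sakharov}. Cohen and Kaplan showed that the last can be replaced by a time-dependent background acting as a chemical potential \cite{CK}. Davoudiasl et al. took this background to be the Ricci scalar, which is the origin of gravitational baryogenesis \cite{Davoudiasl}.

The idea has since been carried over to teleparallel geometries. Oikonomou and Saridakis studied $f(\mathbb T)$ gravity, with $\mathbb T$ the torsion scalar \cite{OS}. Mishra, Bhat and Sahoo considered $f(Q)$ gravity and reported agreement with the observed ratio for a Power Law and a DGP-like model \cite{MBS}. Extensions with matter or scalar couplings are treated in \cite{BS,Mavoa}. Li et al. examined the teleparallel equivalents of GR \cite{Li}. They estimated that a coupling to the $B-L$ current works if decoupling occurs near $10^{15}$~GeV, and they named $f(Q)$ gravity as a possible way to raise the yield. These works fix the Lagrangian first and evaluate the equilibrium ratio at a decoupling temperature.

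The kinetics has been developed in other settings. Joyce and Prokopec showed how a non-standard expansion rate changes the asymmetry from a homogeneous source \cite{JP}. Boltzmann equations for curvature-induced leptogenesis were solved in \cite{MS}, and transport equations for general derivative couplings were derived in \cite{Domcke}. Recently, Mandel obtained sharp bounds for an entropy-driven source by optimising it with the washout held fixed \cite{Mandel}. The washout cannot be held fixed in $f(Q)$ gravity, because one function $H(T)$ controls both the source and the washout.

The present study solves this coupled problem and finds the largest asymmetry that any $f(Q)$ can produce under a given ceiling on the expansion rate. The next section sets out the theory. The third section derives three general results and applies them to three models. The last section collects the conclusions.

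\section{The Mathematical Framework of $\boldsymbol{f(Q)}$ Theory}

Symmetric teleparallel gravity uses a flat, torsion-free connection with non-metricity $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$. In terms of the traces $Q_\alpha=Q_\alpha{}^\mu{}_\mu$ and $\tilde Q_\alpha=Q^\mu{}_{\alpha\mu}$, the non-metricity scalar is
\begin{multline}
Q=\tfrac14Q_{\alpha\mu\nu}Q^{\alpha\mu\nu}-\tfrac12Q_{\alpha\mu\nu}Q^{\mu\alpha\nu}\\
-\tfrac14Q_\alpha Q^\alpha+\tfrac12Q_\alpha\tilde Q^\alpha .
\end{multline}
The action is \cite{JHKP}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[-\tfrac12M_P^2f(Q)+L_m\right],
\end{equation}
where $M_P=2.435\times10^{18}$~GeV and $f=Q$ gives GR. As in \cite{MBS}, we take the flat FLRW metric $ds^2=-dt^2+a^2d\mathbf x^2$ in the coincident gauge. Then
\begin{equation}\label{Fr}
Q=6H^2,\qquad \rho=M_P^2\left(Qf_Q-\tfrac12f\right).
\end{equation}

We consider a radiation era that starts at the reheating temperature $T_R$, with $\rho=\pi^2g_*T^4/30$, constant $g_*$ and conserved entropy, so that $\dot T=-HT$. As usual, this era is formally continued to $T=0$, since the charge freezes long before late-time effects matter. In GR,
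\begin{equation}
\HG=\sigma T^2,\qquad \sigma=\frac{\pi}{M_P}\sqrt{\frac{g_*}{90}} .
\end{equation}

Equation \eqref{Fr} determines $T$ from $H$, so a continuous solution $H(T)$ is strictly monotonic. It is increasing on the branch that joins standard BBN. Conversely, every increasing $H(T)$ defines a function $\rho(Q)$, and \eqref{Fr} is solved by
\begin{equation}\label{rec}
f(Q)=\frac{\sqrt Q}{M_P^2}\int^Q\frac{\rho(\tilde Q)}{\tilde Q^{3/2}}\,d\tilde Q .
\end{equation}
The integration constant adds a multiple of $\sqrt Q$, which does not affect the background. A search over all $f$ is therefore a search over all increasing $H(T)$.

We call a history \emph{admissible} if it is locally Lipschitz, strictly increasing, and satisfies
\begin{equation}\label{ceil}
0<H(T)\leq\Hb(T)\equiv\lambda\HG(T),\qquad 0<T\leq T_R .
\end{equation}
The constant $\lambda$ measures how much faster than GR the model may expand. The ceiling $\Hb$ is itself the history of $f=Q/\lambda^2$. If $f$ is convex with $f(0)=0$ and $f_Q\geq\lambda^{-2}$, then $f\leq Qf_Q$ and $\rho\geq M_P^2Q/(2\lambda^2)$, so \eqref{ceil} holds. For example, all models $f=Q+\sum_j\alpha_jQ^{n_j}$ with $\alpha_j\geq0$ and $n_j>1$ are admissible with $\lambda=1$.

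\section{Baryogenesis in General $\boldsymbol{f(Q)}$ Gravity}

We use the interaction of \cite{MBS},
\begin{equation}
\frac1{M_*^2}\int d^4x\sqrt{-g}\,\partial_\mu(-Q)J^\mu ,
\end{equation}
where $M_*$ is the cut-off scale. For a single charge $Y=n_B/s$ relaxing at the rate $\Gamma(T)$, the linear Boltzmann equation is
\begin{equation}\label{Boltz}
\dot Y=-\Gamma\left(Y+\frac{c\,\dot Q}{M_*^2T}\right),\qquad c=\frac{15g_b}{4\pi^2g_*},
\end{equation}
with $Y(T_R)=0$. Here $g_b$ counts the degrees of freedom that carry the charge. We take $\Gamma$ positive and continuously differentiable, and define
\begin{equation}
\begin{aligned}
&\gamma=\frac\Gamma T,\qquad \nu=\frac{d\ln\Gamma}{d\ln T},\qquad z=\frac{\Gamma}{\Hb},\\
&W(T)=\int_0^T\frac{\gamma}{H}\,d\tilde T .
\end{aligned}
\end{equation}
A prime denotes $d/dT$, a subscript $R$ denotes the value at $T_R$, and $\bar W$ is $W$ for $H=\Hb$. Freeze-out means that $\bar W$ is finite and $z\to0$ as $T\to0$. An operator of dimension $d$ gives $\nu=2d-7$.

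Integrating \eqref{Boltz}, the final ratio is
\begin{equation}\label{I}
\frac{n_B}s=\frac{6c}{M_*^2}I[H],\qquad I[H]=\int_0^{T_R}\gamma e^{-W}(H^2)'\,dT .
\end{equation}
If $W$ diverges, the asymmetry is erased and $I=0$, so we may assume $W$ finite. The ratio can always be lowered by raising $M_*$. The real constraint on the mechanism is therefore how large $I$ can be.

\subsection{Arbitrary $f(Q)$ model}

We use a verification argument of the kind familiar in optimal control \cite{FR}. Define
\begin{equation}
\mathcal F(T,H,V)=\gamma^2H-\gamma'H^2-\frac{\gamma V}{H}.
\end{equation}
Since $W'=\gamma/H$, any differentiable $V(T)$ satisfies
\begin{equation*}
\gamma e^{-W}(H^2)'=\left[e^{-W}(\gamma H^2-V)\right]'+e^{-W}(V'+\mathcal F).
\end{equation*}
Also $\gamma H^2\leq z\Hb^3/T\to0$ as $T\to0$. Hence, whenever $V$ has a limit $V(0)$,
\begin{multline}\label{master}
I[H]=V(0)+\left[e^{-W}(\gamma H^2-V)\right]_R\\
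+\int_0^{T_R}e^{-W}(V'+\mathcal F)\,dT .
\end{multline}

We first choose $V=\bar V\equiv\gamma\Hb^2+U$, where
\begin{equation}
U(T)=e^{\bar W(T)}\int_T^{T_R}\gamma e^{-\bar W}(\Hb^2)'\,d\tilde T .
\end{equation}
Then $\bar V(0)=I[\Hb]$, $\bar V_R=(\gamma\Hb^2)_R$, and
\begin{equation*}
\bar V'=\gamma'\Hb^2+\gamma U/\Hb=-\mathcal F(T,\Hb,\bar V).
\end{equation*}
Equation \eqref{master} becomes the exact identity
\begin{multline}\label{gap}
I[\Hb]-I[H]=\left[\gamma e^{-W}(\Hb^2-H^2)\right]_R\\
+\int_0^{T_R}e^{-W}(\Hb-H)\,B(T,H)\,dT,
\end{multline}
with
\begin{equation}
B(T,H)=\gamma^2-\gamma'(\Hb+H)+\frac{\gamma\bar V}{H\Hb}.
\end{equation}
Where $\gamma'\leq0$, $B$ is positive. Where $\gamma'>0$, it is strictly decreasing in $H$. Its value on the ceiling is $B(T,\Hb)=\gamma\Hb D/T$, where
\begin{equation}\label{D}
D=u+2z-2(\nu-1),\qquad u=\frac{TU}{\Hb^3}.
\end{equation}

Suppose that $D\geq0$ everywhere. Then $B>0$ wherever $H<\Hb$, and \eqref{gap} gives $I[H]<I[\Hb]$ unless $H=\Hb$. Suppose instead that $D<0$ on some interval. Take $H=\Hb-\epsilon\varphi$, with $\varphi\geq0$ a smooth bump inside that interval. For small $\epsilon$ this history is admissible and $B<0$ on the support of $\varphi$, so $I[H]>I[\Hb]$. The sign of $D$ therefore decides whether $\Hb$ is optimal.

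To evaluate $D$, fix $T$ and put $\tau=\bar W(\tilde T)-\bar W(T)$ for $\tilde T\geq T$. Since $\gamma(\Hb^2)'=4\Hb^3\bar W'/T$ and $\Hb\propto T^2$,
\begin{equation}
u=4\int_0^{\tau_R}(\tilde T/T)^5e^{-\tau}d\tau .
\end{equation}
Assume $\nu\leq p$ with $m\equiv p-2>0$, and write $\tilde z=z(\tilde T)$. From $d\tau=\tilde z\,d\ln\tilde T$ we get $d\tilde z/d\tau=\nu-2\leq m$, so $\tilde z\leq z+m\tau$. This implies $\tau_R\geq(z_R-z)/m$ and $\tilde T/T\geq(1+m\tau/z)^{1/m}$. For $z\leq z_R$ it follows that
\begin{equation}\label{ulow}
u\geq4\int_0^{(z_R-z)/m}\left(1+\frac{m\tau}z\right)^{5/m}e^{-\tau}d\tau,
\end{equation}
with equality when $\Gamma\propto T^p$. Since $u\geq0$, only temperatures with $z<p-1$ can have $D<0$. We consider three cases.

(a) Let $\nu\leq7$ and $z_R\geq11$. With $m=5$ the integral in \eqref{ulow} is elementary, and for $0<z<6$ it gives
\begin{equation*}
\frac z2e^{-z/5}D\geq(z^2-4z+10)e^{-z/5}-2(z_R+5)e^{-z_R/5}.
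\end{equation*}
On $[0,6]$ the first term is smallest at $z=7-\sqrt{19}$, where it exceeds $3.7$. The subtracted term decreases with $z_R$ and is at most $32e^{-11/5}<3.6$. Thus $D>0$.

(b) Let $\nu\leq3$ and $z_R\geq2$, and take $m=1$. For $z<2$ the integrand in \eqref{ulow} increases from $1$ on $0\leq\tau\leq2-z$. Hence $u\geq4(2-z)$ and $D\geq2(2-z)>0$. For $\nu=3$ the condition $z_R\geq2$ is also necessary, because $D_R=2z_R-4$.

(c) Let $\Gamma\propto T^p$ with $p\geq9$. If $z_R<p-1$, then $D_R<0$. Otherwise consider the temperature at which $z=m/2$. We extend the integral in \eqref{ulow}, now an equality, to infinity. Jensen's inequality for the concave power $5/m$ gives $u\leq4\cdot3^{5/m}$. Therefore
\begin{equation*}
D\leq4\cdot3^{5/m}-m-2\leq4\cdot3^{5/7}-9<0 .
\end{equation*}

We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{The history $\Hb$ of $f=Q/\lambda^2$ maximises $n_B/s$ among admissible histories if and only if $D\geq0$ on $(0,T_R]$, and it is then the only maximiser. This is the case for every rate with $\nu\leq7$ and $z_R\geq11$, and for every rate with $\nu\leq3$ and $z_R\geq2$. For $\Gamma\propto T^p$ with $p\geq9$, it is not the case for any $T_R$.}
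\medskip

The condition $\nu\leq7$ covers any sum of rates from operators of dimension five, six and seven. Dimension eight gives $p=9$, so the threshold in the operator dimension is exact.

For $\Gamma=\kappa T^p$ the maximum has a closed form. Define $T_D$ by $\Gamma(T_D)=\Hb(T_D)\equiv\Hb_D$. Then $z=(T/T_D)^m$ and $\bar W=z/m$, so
\begin{equation}\label{Ibar}
I[\Hb]=\frac{4\Hb_D^3}{T_D}\,m^{5/m}\int_0^{z_R/m}w^{5/m}e^{-w}dw .
\end{equation}
Any admissible history can be continued above $T_R$ as $H_R(T/T_R)^2$, and doing so increases $I$. We can therefore apply Result~1 at an arbitrarily large reheating temperature. For $2<p\leq7$, every admissible model and every $T_R$, we obtain
\begin{equation}\label{univ}
\frac{n_B}s\leq K_p\,\frac{24c\,\Hb_D^3}{M_*^2T_D},\qquad K_p=m^{5/m}\left(\frac5m\right)!\,.
\end{equation}
The constant is optimal, since $\Hb$ approaches it as $T_R\to\infty$. The factor multiplying $K_p$ is the usual instantaneous-decoupling estimate, and it scales as $\lambda^{(3p-1)/(p-2)}$. Table~\ref{tab} lists the values.

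\begin{table}
\caption{The optimal bound \eqref{univ} for a charge-violating operator of dimension $d$. The last column is the largest gain over the $T_R\to\infty$ yield of GR.}
\label{tab}
\centering
\begin{tabular}{||c||c|c|c||}
\hline
$d$ & $p$ & $K_p$ & gain\\
\hline
5 & 3 & 120 & $\lambda^8$\\
6 & 5 & 9.39 & $\lambda^{14/3}$\\
7 & 7 & 5 & $\lambda^4$\\
\hline
\end{tabular}
\end{table}

\subsection{Optimal $f(Q)$ model}

We now find the optimum when $D$ may be negative. Let $\Gamma=\kappa T^p$ with any $p>2$, and put $q=p-1$. Consider the terminal-value problem
\begin{equation}\label{HJ}
-V'=\max_{0<H\leq\Hb}\mathcal F(T,H,V),\qquad V_R=(\gamma\Hb^2)_R .
\end{equation}
For $V>0$, $\mathcal F$ is strictly concave in $H$. The maximum is attained at $H_*=\min(\Hb,H_s)$, where $H_s$ is the unique positive root of
\begin{equation}\label{root}
V=\frac{2qH_s^3}T-\gamma H_s^2 .
\end{equation}
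The right-hand side of \eqref{HJ} is thus locally Lipschitz in $V>0$.

Testing the maximum with $H=\Hb$ gives $[e^{-\bar W}(V-\bar V)]'\leq0$, and hence $V\geq\bar V>0$. Also $\mathcal F\leq\gamma^2\Hb$, so $V+\int_0^T\gamma^2\Hb\,d\tilde T$ is non-decreasing. The solution therefore exists uniquely on $(0,T_R]$ and has a finite limit $V(0)\geq I[\Hb]>0$. Inserting it in \eqref{master}, both the boundary term and the integrand are non-positive. This shows that $I[H]\leq V(0)$ for every admissible $H$.

To show that the bound is sharp, we must check that $H_*$ comes from an $f(Q)$ theory, that is, that it is increasing. Where $H_s<\Hb$, eqs.~\eqref{HJ} and \eqref{root} give
\begin{equation*}
V'=\frac{3q\gamma H_s^2}T-2\gamma^2H_s .
\end{equation*}
Equating this with the derivative of \eqref{root}, and writing $\zeta=\Gamma/H_s$, we find
\begin{equation}\label{arc}
\frac{d\ln H_s}{d\ln T}=\frac{q+\zeta(2q-\zeta)}{3q-\zeta}.
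\end{equation}
By \eqref{root}, $V>0$ means $\zeta<2q$, so the slope is positive. Hence $H_*$ is admissible. Near $T=0$ we have $H_s^3\geq TV/(2q)$, so $H_*=\Hb$ there and $W$ is finite. The arcs below the ceiling follow by an elementary quadrature, since \eqref{arc} is equivalent to
\begin{equation}
\frac{d\ln\zeta}{d\ln T}=\frac{\zeta^2-(3p-2)\zeta+q(3p-1)}{3q-\zeta}.
\end{equation}

For $H=H_*$ the integral in \eqref{master} vanishes. If $z_R\geq q$, eq.~\eqref{root} gives $H_*(T_R)=\Hb_R$, and the boundary term vanishes too. If $z_R<q$, take $H=H_*+\chi(\Hb-H_*)$, where $\chi$ rises from $0$ to $1$ on $[T_R-\epsilon,T_R]$. This history is admissible and has no boundary term, and the integral is $O(\epsilon)$.

\medskip\noindent\textbf{Result 2.} \emph{For $\Gamma=\kappa T^p$ with $p>2$ and any $T_R$, the supremum of $n_B/s$ over admissible histories is $6cV(0)/M_*^2$, where $V$ solves \eqref{HJ}. If $z_R\geq p-1$, it is attained by the Lagrangian \eqref{rec} built from $H_*$.}
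\medskip

The gain over the linear theory is unbounded for steep rates. For $m\geq5$ and $z_R>m$, follow $\Hb/2$ up to the point $z=m$, where $W=2$, and then rise rapidly to $\Hb$. In the limit of a sharp rise, this step alone contributes $\frac34e^{-2}m^{1+5/m}\Hb_D^3/T_D$ to $I$. By \eqref{Ibar}, this is at least $3m/(16e^2)$ times $I[\Hb]$.

\subsection{Several charges}

A realistic plasma has many charges, linked by sphalerons, Yukawa interactions and flavour-dependent $B-L$ violation. Let species $i$ have asymmetry $n_i=\chi_i\mu_iT^2/6$ and $B-L$ charge $b_i$. Let reaction $\alpha$ change its number by $n_i^\alpha$. We introduce the vectors
\begin{equation*}
y_i=\frac{n_i}{s\sqrt{\chi_i}},\qquad k_i^\alpha=\frac{n^\alpha_i}{\sqrt{\chi_i}},\qquad v_i=\sqrt{\chi_i}\,b_i .
\end{equation*}
For a coupling to $J^\mu_{B-L}$, the linear transport equations of \cite{Domcke} then take the form
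\begin{equation}\label{net}
\begin{aligned}
\dot y&=-A\left(y+\frac{15}{4\pi^2g_*}\frac{\dot Q}{M_*^2T}\,v\right),\\
A&=\sum_\alpha\Gamma_\alpha(T)\,k^\alpha(k^\alpha)^{\mathsf T},
\end{aligned}
\end{equation}
with $y(T_R)=0$ and $n_{B-L}/s=v\cdot y$. Exactly conserved charges remain zero, so we may project $v$ orthogonally to them. We then set $g_b=|v|^2$ in $c$.

If $A=T^pA_0$, diagonalising $A_0$ writes $v\cdot y$ as a sum of single-charge yields with non-negative weights, and \eqref{univ} applies to each term. In general, however, the matrices $A(T)$ do not commute. We assume only that the rates vanish as $T\to0$ and that
\begin{equation}\label{slopes}
|\nu_\alpha|\leq p,\qquad \nu_\alpha=d\ln\Gamma_\alpha/d\ln T .
\end{equation}
Their magnitudes are arbitrary. The argument below is an energy estimate of the type used for parabolic equations.

Fix a final temperature $T_f$ and put $\ell=\ln T$. Let $\psi$ solve $\partial_\ell\psi=-A\psi/H$ with $\psi(T_f)=v$, and let $\xi=A\psi$. Since $\dot\psi=A\psi$, integrating $d(\psi\cdot y)/dt$ gives
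\begin{equation}\label{dual}
v\cdot y(T_f)=\frac{15}{4\pi^2g_*M_*^2}\int_{T_f}^{T_R}\frac{v\cdot\xi}T\,Q'\,dT .
\end{equation}
By \eqref{slopes} and the Cauchy--Schwarz inequality,
\begin{align*}
|\xi\cdot(\partial_\ell A)\psi|&=\Big|\sum_\alpha\nu_\alpha\Gamma_\alpha(k^\alpha\cdot\xi)(k^\alpha\cdot\psi)\Big|\\
&\leq p\,(\xi\cdot A\xi)^{1/2}(\psi\cdot A\psi)^{1/2}.
\end{align*}
Completing the square, and using $\partial_\ell|\psi|^2=-2\psi\cdot A\psi/H$, we obtain
\begin{align*}
\partial_\ell|\xi|^2&=2\xi\cdot(\partial_\ell A)\psi-\frac2H\,\xi\cdot A\xi\\
&\leq\frac{p^2}2H\,\psi\cdot A\psi=-\frac{p^2}4H^2\,\partial_\ell|\psi|^2 .
\end{align*}
Now $|\psi|$ is non-increasing and $H$ is increasing in $T$. Integration from $T_f$ therefore yields
\begin{equation}
|\xi(T)|\leq|A(T_f)v|+\frac p2H(T)|v| .
\end{equation}
We insert this in \eqref{dual} and let $T_f\to0$. The first term drops out provided $\int dQ/T$ is finite, and we are left with
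\begin{equation}\label{mid}
\left|\frac{n_{B-L}}s\right|\leq\frac{6pc}{M_*^2}\int_0^{T_R}\frac{H^2H'}T\,dT .
\end{equation}
The ceiling \eqref{ceil} gives $1/T\leq(\Hb_R/H)^{1/2}/T_R$. This makes $\int dQ/T$ finite and bounds the integral in \eqref{mid} by $\frac25\Hb_R^{1/2}H_R^{5/2}/T_R$.

\medskip\noindent\textbf{Result 3.} \emph{For every admissible history and every network \eqref{net} whose rates vanish as $T\to0$ and satisfy \eqref{slopes},}
\begin{equation}\label{netb}
\left|\frac{n_{B-L}}s\right|\leq\frac{12p}5\,c\,\frac{\Hb_R^3}{M_*^2T_R}.
\end{equation}

For $p=3$ the coefficient is $7.2$. A single charge with $H=\Hb$ and $z_R=1$ reaches $24(120-326/e)\simeq1.71$ by \eqref{Ibar}. The bound is therefore sharp to within a factor of about $4.2$.

In the Standard Model, with hypercharge $h_i$, one has $\sum\chi_ib_i^2=13$, $\sum\chi_ib_ih_i=8$ and $\sum\chi_ih_i^2=11$. Projecting out hypercharge gives $|v|^2=79/11$. With the sphaleron conversion $n_B=\frac{28}{79}n_{B-L}$ \cite{HT} and $g_*=106.75$, the effective constants for $n_B/s$ are
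\begin{equation}\label{num}
c=9.06\times10^{-3},\qquad\sigma=1.405\times10^{-18}\ {\rm GeV}^{-1}.
\end{equation}
If $B-L$ is violated by the Weinberg operator, then $p=3$ up to the running of couplings. The observed ratio and \eqref{netb} then require
\begin{equation}\label{TR}
\lambda T_R\geq7.8\times10^{14}\,(M_*/T_R)^{2/3}\ {\rm GeV}.
\end{equation}
If the cut-off is not below the temperature, as assumed in \cite{Li}, the last factor is at least one. The scale estimated there for GR thus becomes a lower bound for every $f(Q)$ with $\lambda=1$, whatever the neutrino masses and the strengths of the spectator reactions.

\subsection{Power Law Model}

Consider $f=\alpha Q^n$, with $\alpha$ fixed by the present Friedmann equation as in \cite{MBS}. Equation \eqref{Fr} gives
\begin{equation}\label{pl}
H=H_0\left(\frac{\HG}{\sqrt{\Omega_{m0}}\,H_0}\right)^{1/n}\propto T^{2/n}.
\end{equation}
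For $0<n<4$ the integral $\int dQ/T$ converges, and \eqref{mid} becomes
\begin{equation}\label{plb}
\left|\frac{n_B}s\right|\leq\frac{12p}{6-n}\,c\,\frac{H_R^3}{M_*^2T_R}.
\end{equation}

Reference \cite{MBS} reports $n_B/s=9.42\times10^{-11}$ for $n=3.569$, $\Omega_{m0}=0.3$, $g_b=1$, $g_*=106$, $M_*=10^{12}$~GeV and $T_D=2\times10^{16}$~GeV. That number is recovered from the dust-era formula $18cH^3/(nM_*^2T_D)$ if one inserts $H_0=67.2$ and $M_P=1$ while keeping $T_D$ and $M_*$ in GeV.

In consistent units $H_0=1.43\times10^{-42}$~GeV, and \eqref{pl} gives $H(T_D)=1.2\times10^{-26}$~GeV. With the same parameters, \eqref{plb} gives $|n_B/s|<10^{-117}$ for any network with $p\leq7$ and any $T_R\leq M_P$. The reported fit is therefore excluded.

\subsection{DGP-like $f(Q)$ model}

For $f=\beta_1\sqrt Q\log Q+2\beta_2Q$ \cite{Ayuso}, eq.~\eqref{Fr} reads
\begin{equation}
\rho/M_P^2=6\beta_2H^2+\sqrt6\,\beta_1H .
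\end{equation}
With $\beta_1$ of order $H_0$, as in \cite{MBS}, the last term is negligible throughout the radiation era. The history is then that of the linear theory with $\lambda=(2\beta_2)^{-1/2}$, and the scale factor is $a\propto t^{1/2}$. The exponent $r$ in $a\propto t^r$ is thus not free, and the values $r\sim10^{69}$ used in \cite{MBS} do not solve the field equations with radiation.

The same $\lambda$ also applies during BBN, which fixes the expansion rate to within a few per cent of its standard value \cite{Alvey}. This excludes $\beta_2\simeq0.074$, for which $\lambda\simeq2.6$. Once BBN is imposed, the model has essentially the yield of GR.

\subsection{Arctangent model}

Result~1 indicates what a useful model must do: it must expand faster than GR at decoupling and return to GR before BBN. For $\lambda>1$, consider
\begin{equation}\label{atan}
f(Q)=\frac Q{\lambda^2}+\left(1-\frac1{\lambda^2}\right)\sqrt{QQ_c}\,\arctan\sqrt{\frac Q{Q_c}} .
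\end{equation}
This function has $f_Q>0$, and \eqref{Fr} becomes
\begin{equation}
\HG^2=H^2\left[\frac1{\lambda^2}+\frac{1-\lambda^{-2}}{1+Q/Q_c}\right].
\end{equation}
Hence $H$ is increasing, $\HG\leq H\leq\Hb$, and $H\to\Hb$ as $Q_c\to0$. For power-law rates, dominated convergence in \eqref{master} with $V=0$ gives $I[H]\to I[\Hb]$. There is ample room for this limit. With $Q_c=1\ {\rm GeV}^2$ the transition lies below $10^9$~GeV, while the relative correction to $H$ at $T=1$~MeV is of order $10^{-48}$.

As an illustration, treat the Weinberg operator as a single rate $\Gamma=\kappa T^3$. The usual unflavoured estimate is $\kappa\sim\sum m_\nu^2/[\pi^3(174\,{\rm GeV})^4]\sim10^{-31}\,{\rm GeV}^{-2}$ \cite{BDP}. We maximise $n_B/s$ over $f$, $T_R$ and $M_*\geq T_R$.

Put $X=T_R/T_D=z_R$ and $G(X)=\int_0^Xx^5e^{-x}dx$. For $X\geq2$, Result~1 gives $I\leq4G(X)\Hb_D^3/T_D$. For $X<2$, the weight $\gamma e^{-W}\leq\gamma e^{-\bar W}$ is bounded by $(\gamma e^{-\bar W})_R$, so $I\leq X^6e^{-X}\Hb_D^3/T_D$. The cut-off condition supplies a further factor $X^{-2}$.

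The derivative of $G/X^2$ has the sign of $X^6e^{-X}-2G$. This function starts at zero, increases up to $X=4$ and then decreases to a negative limit, so it has one positive root. The root is $X\simeq5.50$, where $4G/X^2\simeq7.48$. This exceeds the largest value $16e^{-2}$ of $X^4e^{-X}$ on $X\leq2$. Using $\Hb_D/T_D=\lambda^2\sigma^2/\kappa$ and \eqref{num}, we find
\begin{equation}
\sup\frac{n_B}s\simeq3.1\times10^{-15}\,\lambda^6\left(\frac{10^{-31}\,{\rm GeV}^{-2}}\kappa\right)^3 .
\end{equation}
For $\kappa=10^{-31}\,{\rm GeV}^{-2}$, the observed ratio therefore requires $\lambda\gtrsim5.5$. The model \eqref{atan} reaches it just above this threshold, with $M_*=T_R\simeq4\times10^{14}$~GeV. The threshold relies on the single-rate approximation, and more weakly coupled flavours can lower it. The bound \eqref{TR} does not depend on that approximation.

\section{Conclusion}

This work determined how large an asymmetry the coupling $\partial_\mu Q\,J^\mu$ can generate in $f(Q)$ gravity. For a charge violated by operators of dimension at most seven and in equilibrium at reheating, the linear theory is the unique optimum under a given ceiling on the expansion rate. A nonlinear $f(Q)$ can then improve on GR only by expanding faster than GR. From dimension eight onwards a temporary slow-down helps, and \eqref{HJ} gives the exact optimum. For general reaction networks, \eqref{netb} holds independently of the coupling strengths. The Power Law and DGP-like fits of \cite{MBS} fail, whereas the model \eqref{atan} can give the observed ratio with standard BBN and a cut-off at the reheating temperature. The same statements hold in $f(\mathbb T)$ gravity with the analogous coupling, since the background equations coincide.

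The analysis assumes the coincident FLRW branch, linear transport, conserved entropy and no asymmetry at $T_R$. The upper bounds use only $Q=6H^2$ and the admissibility of $H(T)$. They therefore remain valid if the interaction corrects the Friedmann equation, an effect emphasised for the Ricci coupling in \cite{Pereira}, provided the corrected history is admissible. The statements that a given $f$ attains a bound neglect this correction and concern the background alone. They do not address the known difficulties with perturbations in nonlinear $f(Q)$ gravity \cite{Gomes}, which can only shrink the class of viable models.

\begin{thebibliography}{99}
\bibitem{Planck} N. Aghanim et al. (Planck Collaboration), Astron. Astrophys. \textbf{641} (2020) A6.
\bibitem{Sakharov} A. D. Sakharov, JETP Lett. \textbf{5} (1967) 24.
\bibitem{CK} A. G. Cohen and D. B. Kaplan, Phys. Lett. B \textbf{199} (1987) 251.
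\bibitem{Davoudiasl} H. Davoudiasl, R. Kitano, G. D. Kribs, H. Murayama and P. J. Steinhardt, Phys. Rev. Lett. \textbf{93} (2004) 201301.
\bibitem{OS} V. K. Oikonomou and E. N. Saridakis, Phys. Rev. D \textbf{94} (2016) 124005.
\bibitem{MBS} S. S. Mishra, A. Bhat and P. K. Sahoo, \emph{Probing Baryogenesis in $f(Q)$ gravity}, arXiv:2404.00577.
\bibitem{BS} S. Bhattacharjee and P. K. Sahoo, \emph{Baryogenesis in $f(Q,\mathcal T)$ gravity}, arXiv:2002.11483.
\bibitem{Mavoa} F. Mavoa, M. C. Sow, M. G. Ganiou, C. S. Tour\'e and C. R. Tefo, arXiv:2605.02008.
\bibitem{Li} M. Li, Y. Mou, H. Rao and D. Zhao, \emph{Gravitational leptogenesis in teleparallel and symmetric teleparallel gravities}, arXiv:2110.14310.
\bibitem{JP} M. Joyce and T. Prokopec, \emph{Turning around the sphaleron bound}, arXiv:hep-ph/9709320.
\bibitem{MS} J. I. McDonald and G. M. Shore, arXiv:1604.08213 and arXiv:2006.09425.
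\bibitem{Domcke} V. Domcke, Y. Ema, K. Mukaida and M. Yamada, \emph{Spontaneous baryogenesis from axions with generic couplings}, arXiv:2006.03148.
\bibitem{Mandel} Y. Mandel, \emph{Entropy-linked baryogenesis: sharp production bounds and oscillatory freeze-out in radiation domination}, arXiv:2601.11690.
\bibitem{JHKP} J. Beltr\'an Jim\'enez, L. Heisenberg, T. Koivisto and S. Pekar, Phys. Rev. D \textbf{101} (2020) 103507.
\bibitem{FR} W. H. Fleming and R. W. Rishel, \emph{Deterministic and Stochastic Optimal Control} (Springer, 1975).
\bibitem{HT} J. A. Harvey and M. S. Turner, Phys. Rev. D \textbf{42} (1990) 3344.
\bibitem{Ayuso} I. Ayuso, R. Lazkoz and J. P. Mimoso, Phys. Rev. D \textbf{105} (2022) 083534.
\bibitem{Alvey} J. Alvey, N. Sabti, M. Escudero and M. Fairbairn, Eur. Phys. J. C \textbf{80} (2020) 148.
\bibitem{BDP} W. Buchm\"uller, P. Di Bari and M. Pl\"umacher, Ann. Phys. \textbf{315} (2005) 305.
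\bibitem{Pereira} D. S. Pereira, B. A. Fernandes and J. P. Mimoso, \emph{Gravitational baryogenesis beyond the spectator approximation}, arXiv:2603.11837.
\bibitem{Gomes} D. A. Gomes, J. Beltr\'an Jim\'enez, A. Jim\'enez Cano and T. S. Koivisto, Phys. Rev. Lett. \textbf{132} (2024) 141401.
\end{thebibliography}

\end{document}
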